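\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Av}{Av}

\begin{document}
\title[Exceptional triples of polynomials]{Large intersections fail for all exceptional triples of polynomials}
\author{Claude}
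\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a problem of Frantzikinakis, determining the triples of
integer polynomials with zero constant term for which the Khintchine
type bound $\mu(A)^4$ holds in every ergodic system. For
$\{n,2n,n^2\}$ and its relatives, no power of $\mu(A)$ is a lower
bound, answering a question of Donoso, Le, Moreira and Sun, and the
best bound is quasipolynomial. These correlations are governed by
unipotent affine transformations, where the problem becomes one about
spheres and their tangent planes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Frantzikinakis's Problem}

In \cite{F}, Frantzikinakis studied the triples of polynomials that
satisfy an analog of Khintchine's recurrence theorem. Let
$p_0=0,p_1,p_2,p_3$ be distinct polynomials that vanish at $0$ and are
\emph{integer polynomials}, meaning that they map $\Z$ to $\Z$. We
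call $\{p_0,p_1,p_2,p_3\}$ a \emph{family}. By a \emph{system}
$(X,\mu,T)$ we mean an invertible measure preserving transformation of
a probability space. For $A\subset X$, set
$$
I_A(n)=\mu\bigl(T^{-p_0(n)}A\cap T^{-p_1(n)}A\cap T^{-p_2(n)}A\cap
T^{-p_3(n)}A\bigr).
$$
The family \emph{has large intersections} if for every ergodic system,
every measurable $A$ and every $\eps>0$, the set
\begin{equation}\label{E:large}
\{n\in\N: I_A(n)>\mu(A)^4-\eps\}
\end{equation}
has bounded gaps. Which families have this property?

Frantzikinakis proved that all do, apart from a list of exceptions. He
expected the property to fail for the families on the list, and gave
conditional counterexamples. We show that it fails for every one of
them. The statement requires two definitions.

Permuting the four polynomials, or subtracting one of them from all
four, does not change $I_A$, and we identify families related in this
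way. Let $p$ denote a nonconstant integer polynomial with $p(0)=0$. A
family is \emph{linear} if it has the form
$$
\{a_0p,\ a_1p,\ a_2p,\ a_3p\}
$$
with integers $a_0<a_1<a_2<a_3$. It is then called \emph{asymmetric}
if $a_0+a_3\neq a_1+a_2$. A family is \emph{parabolic} if it has the
form
\begin{equation}\label{E:parabolic}
\{a_0p,\ a_1p,\ a_2p,\ q(p)\},
\end{equation}
where $a_0=0,a_1,a_2$ are distinct integers and $q\in\Q[t]$ has degree
$2$ and $q(0)=0$. The basic example is $\{0,n,2n,n^2\}$. In the
notation of \cite{F}, the linear families have type $(e_1)$ and the
parabolic families have type $(e_2)$ or $(e_3)$. By
\cite[Theorem C]{F}, a family that is neither parabolic nor asymmetric
linear has large intersections.

Our main result is:
\begin{theorem}\label{T:class}
A family has large intersections if and only if it is neither
parabolic nor asymmetric linear. For each family of these two kinds,
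there are a totally ergodic system, a set $A$ and $\eps>0$ for which
the set \eqref{E:large} is finite.
\end{theorem}

Donoso, Le, Moreira and Sun \cite{DLMS} raised the question of whether
some larger power $\mu(A)^\ell$ can replace $\mu(A)^4$ for
$\{0,n,2n,n^2\}$. The answer is negative, and the correct bound is
quasipolynomial:

\begin{theorem}\label{T:quasi}
For every parabolic family there are $c,C>0$ with the following
properties.

{\rm (i)} For every sufficiently small $\delta>0$, there are a totally
ergodic system and a set $A$ with $\mu(A)=\delta$ such that
$$
I_A(n)\le\exp\bigl(-c\log^2(1/\delta)\bigr)\quad\text{whenever }p(n)\neq0.
$$

{\rm (ii)} For every ergodic system and every set $A$ with
$\mu(A)=\delta>0$, the set of $n\in\N$ with
$$
I_A(n)\ge\exp\bigl(-C\log^C(2/\delta)\bigr)
$$
has bounded gaps.
\end{theorem}

Thus for a family that is not linear, either the optimal bound
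$\mu(A)^4$ holds or no power bound holds. Part (i) is a special case
of a criterion for any number of polynomials
(Theorem~\ref{T:general}). Its proof also rules out popular
differences in the integers and in prime fields:

\begin{corollary}\label{C:comb}
There is $c>0$ such that the following holds for all sufficiently
small $\delta>0$. Let $R$ be $\Z$, or $\Z/N\Z$ for a prime $N$ that is
sufficiently large in terms of $\delta$. There is $E\subset R$ of
density at least $\delta$ such that for every nonzero $n\in R$, the
set
$$
\{m\in R: m,\ m+n,\ m+2n,\ m+n^2\in E\}
$$
has density at most $\exp(-c\log^2(1/\delta))$.
\end{corollary}

Bergelson, Host and Kra \cite{BHK} proved the Khintchine type bound
for arithmetic progressions of lengths three and four. In the appendix
to that paper, Ruzsa used Behrend's construction \cite{Be} to rule out
every power bound for length five. The optimal bound was obtained for
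linearly independent polynomials by Frantzikinakis and Kra \cite{FK2},
and for progressions of algebraic complexity at most one by Kuca
\cite{Ku}. See \cite{CDH,SZ} for recent simultaneous versions in
finite fields. The parabolic families have complexity two, and as far
as we know no unconditional counterexample was available for any of
them.

The linear families are better understood. Sah, Sawhney and Zhao
\cite{SSZ} showed that asymmetric four point patterns in $\Z$ need not
have popular differences. The linear case of Theorem~\ref{T:class} is
the ergodic form of their result, and we include a short direct proof
to complete the classification. We do not decide whether a power bound
holds for every asymmetric linear family. This is tied in \cite{DLMS}
to a problem on sets of integers with few solutions to a linear
equation. We also do not determine the correct exponent of the
logarithm in Theorem~\ref{T:quasi}.

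\subsection{Reduction to a problem on affine transformations}

Our method comes from the solution by Frantzikinakis and Kra \cite{FK}
of Bergelson's question on independent polynomials. They pass from a
nilsystem to a quotient on which the transformation is a unipotent
affine map of a torus. There they treat the coordinates of the
starting point as independent variables and apply Weyl's theorem. For
independent polynomials this computation leaves no constraint on the
orbit. For a parabolic family it leaves a constraint that links two
different coordinates, and both parts of Theorem~\ref{T:quasi} come
from this constraint.

Let $G$ be a nilpotent Lie group, $\Gamma$ a discrete cocompact
subgroup and $G_0$ the identity component of $G$. The
\emph{nilmanifold} $X=G/\Gamma$, with its Haar measure and the
translation by an element of $G$, is a \emph{nilsystem}. An ergodic
nilsystem is minimal and uniquely ergodic, and it is totally ergodic
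exactly when $X$ is connected (see \cite{BHK,F}). We write
$e(t)=e^{2\pi it}$ and
$$
\Av_n u(n)=\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}u(n).
$$
A \emph{weight} is a bounded sequence $g\geq0$ with $\Av_n g(n)=1$.
For a bounded function $f$, let
$$
I_f(n)=\int\prod_{j=0}^3f(T^{p_j(n)}x)\,d\mu(x).
$$

\begin{theorem}\label{T:formula}
Consider a totally ergodic nilsystem $(X,\mu,T)$ and a parabolic
family \eqref{E:parabolic} with $q\in\Z[t]$. There are $s\in\N$ and
weights $g_1,g_2,\ldots$ with the following property. For every
measurable $f\colon X\to[0,1]$ there is
$F\colon\T^s\times\T^s\to[0,1]$ such that $\int F=\int f\,d\mu$ and
\begin{equation}\label{E:formula}
\lim_{\nu\to\infty}\Av_n g_\nu(n)I_f(n)=
\int F(z,y')\prod_{j=0}^2F(z,y+a_jv)\,dz\,dy\,dy'\,dv.
\end{equation}
\end{theorem}

This is a weighted variant of the result in \cite{F} that a two step
affine factor is characteristic for parabolic families. In
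Section~\ref{sec:reduce} we deduce Theorem~\ref{T:quasi}(ii) from
Theorem~\ref{T:formula} and reduce the latter to affine
transformations. We carry out the affine computation in
Section~\ref{sec:affine}. The key step (Section~\ref{sec:upper}) is to
construct a set that exploits the constraint found there. In
Section~\ref{sec:linear} we treat the linear families and finish the
proof of Theorem~\ref{T:class}.

\section{Reduction to the affine factor}\label{sec:reduce}

We use four known results. The first combines the structure theorem of
\cite{HK1} with the characteristic factors of \cite{HK2,L2}, applied
to $T\times T$ (see also \cite{L3}).

\begin{theorem*}{\bf [Host--Kra, Leibman]}
Fix a family, an ergodic system, a measurable $f\colon X\to[0,1]$ and
$\eps>0$. There is a factor $Y$, isomorphic to an ergodic nilsystem,
such that $f'=\E(f|Y)$ satisfies $I_f-I_{f'}=u_1+u_2$, where
$\sup_n|u_1(n)|\le\eps$ and $\Av_n|u_2(n)|=0$.
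\end{theorem*}

The second is Theorem B$^*$ of \cite{L1}.

\begin{theorem*}{\bf [Leibman]}
Let $G/\Gamma$ be a nilmanifold, $x\in G/\Gamma$, and
$h\colon\Z^2\to G$ a polynomial map. There are a connected closed
subgroup $H\subset G$ and a finite index subgroup of $\Z^2$ such that
on each of its cosets, the sequence $h(m,n)x$ is equidistributed in a
closed orbit of $H$, along every F{\o}lner sequence.
\end{theorem*}

The third collects Theorem 1.1, Proposition 3.1 and Lemma 4.1 of
\cite{FK}. A \emph{standard affine transformation} is a map $S$ of
$\T^{d_1}\times\cdots\times\T^{d_s}$ given by
$$
(Sx)_{ri}=x_{ri}+x_{r,i-1}\qquad(1\le r\le s,\ 1\le i\le d_r),
$$
where $x_{r0}=b_r$ are constants and $1,b_1,\ldots,b_s$ are rationally
independent.

\begin{theorem*}{\bf [Frantzikinakis--Kra]}
{\rm (i)} If $T$ is totally ergodic and $q_1,q_2$ are integer
polynomials of distinct positive degrees, then for bounded $f_1,f_2$
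the averages of $f_1(T^{q_1(n)}x)f_2(T^{q_2(n)}x)$ converge in
$L^2(\mu)$ to $\int f_1\,d\mu\int f_2\,d\mu$.

{\rm (ii)} An ergodic nilsystem on a connected nilmanifold $G/\Gamma$
with $G_0$ abelian is a factor of a standard affine transformation.
\end{theorem*}

The fourth is the quasipolynomial corners theorem \cite{JLLOS}, which
builds on the work of Kelley and Meka \cite{KM}.

\begin{theorem*}{\bf [Jaber--Liu--Lovett--Ostuni--Sawhney]}
There is an absolute constant $C$ such that if $0<\beta\le1$ and
$N\ge\exp(C\log^C(2/\beta))$, then every subset of $\{1,\ldots,N\}^2$
of density at least $\beta$ contains a corner
$\{(i,j),(i+h,j),(i,j+h)\}$ with $h\neq0$.
\end{theorem*}

Let $\rho(\beta)$ be the infimum of
$\int\prod_{j=0}^2f(y+a_jv)\,dy\,dv$ over all $s\in\N$ and all
measurable $f\colon\T^s\to[0,1]$ with $\int f\ge\beta$. It does not
change when $a_1,a_2$ are multiplied by the same nonzero integer. A
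standard averaging argument gives:

\begin{lemma}\label{L:roth}
There is $C$ such that $\rho(\beta)\ge\exp(-C\log^C(2/\beta))$ for
$0<\beta\le1$.
\end{lemma}
\begin{proof}
The set $B=\{f\ge\beta/2\}$ has measure at least $\beta/2$. Let $N$ be
the least integer allowed by the corners theorem for density
$\beta/4$. Choose $y,v\in\T^s$ at random. With probability at least
$\beta/4$, the set
$$
\{(i,j)\in\{1,\ldots,N\}^2: y+(a_1i+a_2j)v\in B\}
$$
has density at least $\beta/4$, and so contains a corner. There are at
most $2N^3$ corners. Each lies in this set with probability
$\int\prod_{j=0}^2 1_B(y+a_jv)\,dy\,dv$, because
$(y+(a_1i+a_2j)v,hv)$ is uniformly distributed in $\T^{2s}$. Hence
$\rho(\beta)\ge(\beta/2)^3\beta/(8N^3)$.
\end{proof}

\begin{proposition}\label{P:red1}
Theorem~\ref{T:quasi}{\rm (ii)} follows from Theorem~\ref{T:formula}.
\end{proposition}
\begin{proof}
Suppose that $\int F\ge\beta$. Then $\int F(z,y)\,dy\ge\beta/2$ for a
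set of $z$ of measure at least $\beta/2$. So the right side of
\eqref{E:formula} is at least $(\beta/2)^2\rho(\beta/2)$.

Let $\kappa=(\delta/2)(\delta/4)^2\rho(\delta/4)$. Apply the theorem
of Host--Kra and Leibman to $f=1_A$ with $\eps=\kappa/5$, obtaining a
nilsystem $Y$ and a function $f'$. Let $M$ be the number of connected
components of $Y$. The map $T$ permutes them cyclically, and $T^M$
acts on them as isomorphic totally ergodic nilsystems. We may
therefore regard the restrictions of $f'$ as $M$ functions on a single
totally ergodic nilsystem. At least $\delta M/2$ of them have integral
at least $\delta/2$.

Choose a positive multiple $D$ of $M$ such that
$\tilde q(t)=q(Dt)/M$ lies in $\Z[t]$. Then choose $D'\in\N$ such that
$\tilde p(n)=p(D'n)/D$ is an integer polynomial. The polynomials
$p_j(D'n)/M$ are
$$
(a_jD/M)\,\tilde p\quad(j=0,1,2)\qquad\text{and}\qquad\tilde q(\tilde p).
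$$
Theorem~\ref{T:formula} applies to this family and to $T^M$, with the
same weights for all $M$ functions. Thus
$\Av_n g_\nu(n)I_{f'}(D'n)\ge\kappa-\eps$ for some $\nu$.

Since $g_\nu$ is bounded, the term $u_2$ does not affect these
averages. So the averages of $g_\nu(n)I_A(D'n)$ over long intervals
have lower limit at least $3\kappa/5$. Every sufficiently long
interval therefore contains an $n$ with $I_A(n)\ge\kappa/2$, and
Lemma~\ref{L:roth} finishes the proof.
\end{proof}

Three of the four polynomials in a parabolic family are dependent, so
the orbit is not dense in $X^4$ as it is in \cite{FK}. A commutator
argument still takes us to the same quotient.

\begin{proposition}\label{P:red2}
Consider a parabolic family and a totally ergodic nilsystem
$X=G/\Gamma$, and let $Z=X/[G_0,G_0]$. Let $\theta\colon\Z\to\T^l$ be
a polynomial sequence and $\varphi\in C(\T^l)$. Then for
$f\in L^\infty(\mu)$,
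$$
\Av_n\varphi(\theta(n))I_f(n)=\Av_n\varphi(\theta(n))I_{\E(f|Z)}(n).
$$
\end{proposition}
\begin{proof}
By approximation we may assume that $f$ is continuous. Fix $x\in X$
and apply Leibman's theorem to the sequence
$$
\bigl(T^{m+p_0(n)}x,\ldots,T^{m+p_3(n)}x,\ \theta(n)\bigr)\in X^4\times\T^l.
$$
Its closure $W$ is a finite union of closed orbits of a connected
subgroup $H$ of $G_0^4\times\R^l$. It is equidistributed for an
$H$-invariant measure $\lambda$ on $W$. Averaging first over $m$ and
using unique ergodicity, we get
\begin{equation}\label{E:lambda}
\Av_n\varphi(\theta(n))I_f(n)=\int f\otimes f\otimes f\otimes f\otimes\varphi\,d\lambda.
\end{equation}

Let $\fg$ and $\fh$ be the Lie algebras of $G$ and $H$. Take distinct
$j,j'\in\{0,1,2\}$. The polynomials $p_{j'}-p_j$ and $p_3-p_j$ have
distinct positive degrees. By part (i) of the Frantzikinakis--Kra
theorem and the minimality of $T$, the projection of $W$ to the
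coordinates $j,j',3$ meets every product of nonempty open sets. So it
equals $X^3$. Finitely many orbits of smaller dimension cannot cover
$X^3$, and hence $\fh$ projects onto $\fg^3$ in these coordinates.

Let $U,V\in\fg$. If $\{j,j',j''\}=\{0,1,2\}$, choose
$\mathbf U,\mathbf V\in\fh$ with
$$
\mathbf U_j=U,\quad\mathbf U_{j'}=\mathbf U_3=0,\qquad
\mathbf V_j=V,\quad\mathbf V_{j''}=0.
$$
Then $[\mathbf U,\mathbf V]$ equals $[U,V]$ in coordinate $j$ and
vanishes in all other coordinates, including the abelian factor
$\R^l$. The same holds for $j=3$ if we choose $\mathbf U_3=U$,
$\mathbf U_0=\mathbf U_1=0$, $\mathbf V_3=V$ and $\mathbf V_2=0$.

Therefore $H$ contains $[G_0,G_0]^4\times\{0\}$, and $\lambda$ is
invariant under this group. So in \eqref{E:lambda} we can replace each
copy of $f$ by its average over the orbits of $[G_0,G_0]$. This
average is the continuous function $\E(f|Z)$, to which
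\eqref{E:lambda} also applies.
\end{proof}

\section{The limit for an affine transformation}\label{sec:affine}

The following example shows the constraint that survives.

\begin{example}\label{ex:skew}
Let $T(x,y)=(x+\alpha,y+2x+\alpha)$ on $\T^2$, so that
\begin{equation}\label{E:skew}
T^m(x,y)=(x+m\alpha,\ y+2mx+m^2\alpha).
\end{equation}
For the family $\{0,n,2n,n^2\}$, write $(x_j,y_j)=T^{p_j(n)}(x,y)$.
Then
$$
x_0-2x_1+x_2=0,\qquad y_0-2y_1+y_2=2(x_3-x_0).
$$
Thus the position of the fourth point in the base determines how far
the first three are from a progression in the fiber.
\end{example}

We use Weyl's theorem \cite{W} in the form that $\Av_n e(R(n))=0$ for
every real polynomial $R$ with an irrational nonconstant coefficient.
We also need to list the relevant polynomial identities.

\begin{lemma}\label{L:identity}
For $j=0,\ldots,3$, let $Q_j(t)=\sum_{i\ge1}k_{ji}\binom ti$ be a
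polynomial. Let $a_0,a_1,a_2$ be distinct and let $q$ be quadratic.
Then
\begin{equation}\label{E:sum}
\sum_{j=0}^2Q_j(t+a_jm)+Q_3(t+q(m))
\end{equation}
is independent of $t$ and has degree at most $2$ in $m$ if and only if
\begin{equation}\label{E:cond}
k_{ji}=0\ \ (i\ge3),\qquad k_{32}=0,\qquad
\sum_{j=0}^2k_{j2}=\sum_{j=0}^2a_jk_{j2}=\sum_{j=0}^3k_{j1}=0.
\end{equation}
\end{lemma}
\begin{proof}
Sufficiency follows by expanding. For necessity, apply the operator
$\prod_{j=0}^2(\partial_m-a_j\partial_t)$ to \eqref{E:sum}. It
annihilates the whole expression, and also each of the first three
terms. With $u=t+q(m)$, this leaves
$$
Q_3'''(u)\prod_{j=0}^2(q'(m)-a_j)+Q_3''(u)\,q''\,\bigl(3q'(m)-a_0-a_1-a_2\bigr)=0.
$$
Regard $u$ and $m$ as independent variables. The coefficient of $m^3$
gives $Q_3'''=0$, and then $Q_3''=0$.

It follows that $\sum_{j\le2}Q_j(t+a_jm)$ has total degree at most
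$2$. For $l\ge3$, the polynomials $(t+a_jm)^l$ with $j=0,1,2$ are
linearly independent. Hence $Q_0,Q_1,Q_2$ have degree at most $2$. The
coefficients of $t^2$, $tm$ and $t$ in \eqref{E:sum} give the
remaining conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
The nilmanifold $Z=X/[G_0,G_0]$ is connected and is a quotient of a
group with abelian identity component. So the system on $Z$ is a
factor of a standard affine transformation $S$. By adding coordinates
we may assume that $s\ge1$ and that every $d_r\ge2$. Let
$$
\theta(n)=\Bigl(p(n)b_r,\ \tbinom{p(n)}2b_r\Bigr)_{1\le r\le s}\in\T^{2s}.
$$
This sequence is equidistributed by Weyl's theorem. So if
$\varphi_\nu$ are the Fej\'er kernels of $\T^{2s}$, the sequences
$g_\nu=\varphi_\nu\circ\theta$ are weights. By
Proposition~\ref{P:red2}, we can replace $f$ by $\E(f|Z)$ and then
lift it. Thus we may assume that $T=S$.

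Put $z=(x_{r1})_r$ and $y=(x_{r2})_r$. For a function $f_j$, let
$F_j(z,y)$ be its integral over the remaining coordinates. We claim
that for all bounded $f_0,\ldots,f_3$,
\begin{multline}\label{E:multi}
\lim_{\nu\to\infty}\Av_n g_\nu(n)\int\prod_{j=0}^3f_j(S^{p_j(n)}x)\,dx\\
=\int F_3(z,y')\prod_{j=0}^2F_j(z,y+a_jv)\,dz\,dy\,dy'\,dv.
\end{multline}
Both sides are multilinear. Uniformly in $\nu$, they are bounded by
the $L^1$ norm of any one function times the $L^\infty$ norms of the
others. It therefore suffices to consider characters
$f_j(x)=e(\sum_{r,i}k_{jri}x_{ri})$. For these, the right side of
\eqref{E:multi} is $1$ if the numbers $(k_{jri})_{j,i}$ satisfy
\eqref{E:cond} for every $r$, and is $0$ otherwise.

For the left side, let $Q_{jr}(t)=\sum_{i\ge1}k_{jri}\binom ti$. Write
$m=p(n)$, so that $p_j(n)=P_j(m)$, where $P_j(m)=a_jm$ for $j\le2$ and
$P_3=q$. Since $(S^tx)_{ri}=\sum_{h=0}^i\binom t{i-h}x_{rh}$, we have
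$$
\prod_{j=0}^3f_j(S^{p_j(n)}x)=e\Bigl(\sum_{r=1}^s\sum_{h=0}^{d_r}R_{rh}(m)x_{rh}\Bigr),
\qquad R_{rh}(m)=\sum_{j=0}^3(\Delta^hQ_{jr})(P_j(m)),
$$
where $\Delta Q(t)=Q(t+1)-Q(t)$. The $R_{rh}$ are integer polynomials,
and Newton's formula gives
\begin{equation}\label{E:newton}
\sum_{j=0}^3Q_{jr}(t+P_j(m))=\sum_{h=0}^{d_r}\binom thR_{rh}(m).
\end{equation}

If $R_{rh}$ is not the zero polynomial for some $r$ and some $h\ge1$,
then the integral over $x$ vanishes for all but finitely many $n$.
Otherwise this integral equals $e(\sum_rR_{r0}(p(n))b_r)$, and there
are two cases.

Suppose that some $R_{r0}$ has degree at least $3$. After
multiplication by any character evaluated at $\theta(n)$, the phase is
$\sum_r\tilde R_r(p(n))b_r$ with rational polynomials $\tilde R_r$
that are not all constant. Since $1,b_1,\ldots,b_s$ are rationally
independent, Weyl's theorem shows that the weighted average is $0$.

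Suppose instead that every $R_{r0}$ has degree at most $2$. As
$R_{r0}(0)=0$, it is an integer combination of $m$ and $\binom m2$.
The integral is then a character evaluated at $\theta(n)$. Its
weighted average is a Fourier coefficient of $\varphi_\nu$, which
tends to $1$.

By \eqref{E:newton} and Lemma~\ref{L:identity}, this last case occurs
exactly when \eqref{E:cond} holds for every $r$. This proves
\eqref{E:multi}, and with it the theorem.
\end{proof}

\section{Small intersections for parabolic families}\label{sec:upper}

We prove Theorem~\ref{T:quasi}(i) in a more general form.

\begin{theorem}\label{T:general}
Let $p_1,\ldots,p_k$ be integer polynomials and let
$J\subset\{1,\ldots,k\}$ be nonempty. Suppose that there are positive
integers $c_i$ $(i\in J)$ and integers $e_1,\ldots,e_k$ such that
\begin{equation}\label{E:hyp}
\sum_{i\in J}c_ip_i=0,\qquad\sum_{i\in J}c_ip_i^2=\sum_{j=1}^ke_jp_j,
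\end{equation}
and that the $e_j$ with $j\notin J$ are all nonnegative or all
nonpositive. Then there is $c>0$ with the following property. For
every sufficiently small $\delta>0$, there are a totally ergodic
system and a set $A$ with $\mu(A)=\delta$ such that
$$
\mu\bigl(A\cap T^{-p_1(n)}A\cap\cdots\cap T^{-p_k(n)}A\bigr)\le
\exp\bigl(-c\log^2(1/\delta)\bigr)
$$
whenever $p_i(n)\ne0$ for some $i\in J$.
\end{theorem}

\begin{example}\label{ex:par}
Every parabolic family satisfies the hypothesis. Subtracting the
middle one of $a_0p,a_1p,a_2p$, we can assume that $p_1=-lp$, $p_2=mp$
and $p_3=q(p)$, with $l,m\in\N$ and $q$ quadratic. Take $J=\{1,2\}$.
Then $mp_1+lp_2=0$, and $mp_1^2+lp_2^2=lm(l+m)p^2$ is a rational
combination of $p_2$ and $p_3$. Clearing denominators gives
\eqref{E:hyp}. The sign condition is automatic, since only one index
lies outside $J$.
\end{example}

\begin{example}
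The polynomials $-n$, $n$, $n^2+n^5$, $n^2-n^5$ satisfy the hypothesis
with $J=\{1,2\}$, although no four of $0,p_1,\ldots,p_4$ form a
parabolic family.
\end{example}

The idea is easiest to see in Example~\ref{ex:skew}, with $x$ and $y$
taken in a high dimensional space. As in the constructions of Behrend
\cite{Be} and Ruzsa \cite{BHK}, confining $x$ to a sphere forces
$x_0=x_1=x_2$. Confining $y$ to a sphere is not yet useful, since
$y_0,y_1,y_2$ need not be in progression. The new ingredient is to
prescribe $x\cdot y$ as well. Then $y_0-2y_1+y_2$ is orthogonal to
$x_0$, and so $x_3$ lies in the tangent plane to the sphere at $x_0$.
Hence $x_3=x_0$. Now $y_0,y_1,y_2$ are in progression, and they too
must coincide.

We make this quantitative. Write $|\cdot|$ for the Euclidean norm. In
the rest of this section, implied constants depend only on the $c_i$
and $e_j$. Let $\sigma=(\sum c_i+\sum|e_j|)^{-1}$. For $d\in\N$, let
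$\eta=2^{-8d}$, and identify $[0,\sigma)^d$ with a subset of $\T^d$.
On $[0,\sigma)^{2d}$, the functions $|x|^2$, $x\cdot y$ and $|y|^2$
take values in $[0,d)$. By the pigeonhole principle, there are
intervals $L_1,L_2,L_3$ of length $\eta$ such that
$$
A_d=\{(x,y)\in[0,\sigma)^{2d}: |x|^2\in L_1,\ x\cdot y\in L_2,\ |y|^2\in L_3\}
$$
has measure
\begin{equation}\label{E:size}
\mu(A_d)\ge\sigma^{2d}(\eta/d)^3>\exp(-C_1d),
\end{equation}
where $C_1$ does not depend on $d$.

\begin{lemma}\label{L:sphere}
Suppose that $(x,y),(x_1,y_1),\ldots,(x_k,y_k)\in A_d$ satisfy, in
$\T^d$,
\begin{equation}\label{E:cong}
\sum_{i\in J}c_i(x_i-x)=0,\qquad
\sum_{i\in J}c_i(y_i-y)=\sum_{j=1}^ke_j(x_j-x).
\end{equation}
Then $|y_i-y|\le C_2\,d^{1/2}2^{-d}$ for all $i\in J$, where $C_2$
does not depend on $d$.
\end{lemma}
\begin{proof}
Let $\xi_j=x_j-x$ and $\zeta_j=y_j-y$, viewed in
$(-\sigma,\sigma)^d$. By the choice of $\sigma$, both equations in
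\eqref{E:cong} hold in $\R^d$. All of the vectors $x,y,x_j,y_j$ have
norm at most $d^{1/2}$. The condition on $|x|^2$ gives
\begin{equation}\label{E:first}
2x\cdot\xi_j+|\xi_j|^2=O(\eta)\qquad(1\le j\le k).
\end{equation}
Summing over $J$ with the coefficients $c_i$, we get
$\sum_{i\in J}c_i|\xi_i|^2=O(\eta)$. Thus $|\xi_i|=O(\eta^{1/2})$ for
$i\in J$.

The condition on $x\cdot y$ now gives, for $i\in J$,
$$
x\cdot\zeta_i=(x_i\cdot y_i-x\cdot y)-\xi_i\cdot y_i=O(d^{1/2}\eta^{1/2}).
$$
Take the inner product of the second equation in \eqref{E:cong} with
$x$, and use \eqref{E:first}. This yields
$$
\sum_{j=1}^ke_j|\xi_j|^2=O(d^{1/2}\eta^{1/2}).
$$
The terms with $j\in J$ are $O(\eta)$, and the other terms have a
common sign. Hence $|\xi_j|=O(d^{1/4}\eta^{1/4})$ whenever $e_j\neq0$.

Finally, the condition on $|y|^2$ gives
$2y\cdot\zeta_i+|\zeta_i|^2=O(\eta)$. Summing over $J$ and using
\eqref{E:cong} once more,
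$$
\sum_{i\in J}c_i|\zeta_i|^2=-2y\cdot\sum_{j=1}^ke_j\xi_j+O(\eta)=O(d^{3/4}\eta^{1/4}).
$$
Since $\eta^{1/8}=2^{-d}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Let $d=\lfloor C_1^{-1}\log(1/\delta)\rfloor$, so that
$\mu(A_d)>\delta$ by \eqref{E:size}. Choose $\alpha\in\R^d$ whose
coordinates, together with $1$, are rationally independent. The map
$T(x,y)=(x+\alpha,y+2x+\alpha)$ of $\T^{2d}$ is totally ergodic, and
its iterates are given by \eqref{E:skew}. By \eqref{E:hyp}, the points
$(x_j,y_j)=T^{p_j(n)}(x,y)$ satisfy \eqref{E:cong} for all $x$, $y$
and $n$.

Let $B_d\subset\T^d$ be the image of the cube with center $0$ and side
$2C_2d^{1/2}2^{-d}$. For large $d$, its measure is less than
$2^{-d^2/2}$. If $(x,y)$ and all the $(x_j,y_j)$ lie in $A_d$, then
Lemma~\ref{L:sphere} shows that
$$
2p_i(n)x+p_i(n)^2\alpha\in B_d\qquad(i\in J).
$$
When $p_i(n)\neq0$, the left side is uniformly distributed in $\T^d$
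as a function of $x$. Therefore
$$
\mu\bigl(A_d\cap T^{-p_1(n)}A_d\cap\cdots\cap T^{-p_k(n)}A_d\bigr)
<2^{-d^2/2}\le\exp\bigl(-c\log^2(1/\delta)\bigr)
$$
for a suitable $c>0$. Any subset $A$ of $A_d$ of measure $\delta$ has
the required properties.
\end{proof}

Together with Example~\ref{ex:par}, this proves
Theorem~\ref{T:quasi}(i).

\begin{proof}[Proof of Corollary~\ref{C:comb}]
Use $p_1=-n$, $p_2=n$ and $p_3=n^2-n$, with $d$ and $\alpha$ as above.
Both $A_d$ and $B_d$ have boundaries of measure zero.

If $R=\Z$, let $E=\{m:(m\alpha,m^2\alpha)\in A_d\}$. The sequence
$(m\alpha,m^2\alpha)=T^m(0,0)$ is equidistributed. So the densities in
question equal the measures just estimated.

If $R=\Z/N\Z$, let $\alpha_N=\lfloor N\alpha\rfloor/N$, with integer
parts taken in each coordinate, and let
$E=\{m:(m\alpha_N,m^2\alpha_N)\in A_d\}$. For fixed nonzero
$h\in\Z^d$, we have $h\cdot\alpha_N\notin\Z$ for all large $N$. By the
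bound for Gauss sums, the points $(m\alpha_N,m^2\alpha_N)$ with
$m\in R$ become equidistributed as $N\to\infty$. Thus $E$ has density
at least $\delta$ for large $N$. If $m$ and all the $m+p_j(n)$ lie in
$E$, then Lemma~\ref{L:sphere} gives $(2mn+n^2)\alpha_N\in B_d$. For
$n\neq0$, the map $m\mapsto2mn+n^2$ permutes $R$. So the number of
such $m$ is at most $|\{m'\in R:m'\alpha_N\in B_d\}|$, which is less
than $2^{-d^2/2}N$ for large $N$.
\end{proof}

\section{Small intersections for asymmetric linear families}\label{sec:linear}

As in \cite{G,SSZ}, we perturb a constant function by cosines whose
frequencies form a quadratic relation, with signs chosen to make their
main contribution negative. The perturbation also produces oscillating
terms. We remove some of them with an extra variable $z$, and dominate
the rest with a second perturbation.

\begin{proposition}\label{P:linear}
Let $a_0<a_1<a_2<a_3$ be integers with $a_0+a_3\neq a_1+a_2$. There is
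a continuous $F\colon\T\times\T^2\to[0,1]$ with $\int F=1/2$ such that
$$
\Lambda(w,t)=\int\prod_{j=0}^3F(y+a_jv+a_j^2w,\ z+a_jt)\,dy\,dv\,dz
$$
satisfies $\sup\{\Lambda(w,t):w\in\T,\ t\in\T^2\}<1/16$.
\end{proposition}
\begin{proof}
Let $J\subset\{0,1,2,3\}$ be nonempty. Suppose that we place a
character $e(\xi_jy+\omega_j\cdot z)$ with $\xi_j\neq0$ at each
position $j\in J$ of the integral, and the constant $1$ elsewhere. The
integral vanishes unless
\begin{equation}\label{E:res}
\sum_{j\in J}\xi_j=\sum_{j\in J}a_j\xi_j=0,\qquad\sum_{j\in J}\omega_j=0.
\end{equation}
In that case it equals $e(\kappa w+\tau\cdot t)$, where
$\kappa=\sum a_j^2\xi_j$ and $\tau=\sum a_j\omega_j$. The first two
equations in \eqref{E:res} force $|J|\ge3$. When $|J|=3$, they
determine the ratios of the $\xi_j$.

\smallskip
\emph{The frequencies.} Choose a nonzero integer vector
$(b_0,b_1,b_2)$ with $\sum b_j=\sum a_jb_j=0$. The $b_j$ and
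$\kappa_0=\sum a_j^2b_j$ are all nonzero. Choose a nonzero vector
$c\in\kappa_0\Z^4$ with
$$
\sum c_j=\sum a_jc_j=\sum a_j^2c_j=0.
$$
Every solution of these three equations is proportional to $c$. Also
$c_j$ is proportional to $\prod_{i\neq j}(a_j-a_i)^{-1}$, so the $c_j$
are nonzero and alternate in sign.

The entries of $c$ do not form two opposite pairs. Indeed, if
$c_i=-c_j$ and $c_k=-c_l$, then the last two equations give
$a_i+a_j=a_k+a_l$, contrary to asymmetry. So a permutation that takes
$c$ to a multiple of $c$ must fix $c$. There is at most one such
permutation besides the identity, since $c_0=c_2$ and $c_1=c_3$ cannot
both hold.

Choose $u_0,\ldots,u_3\in\Z^2$ whose two coordinate sequences form a
basis for the solutions of $\sum u_j=\sum a_ju_j=0$ in $\Q^4$. An
integer relation $\sum n_ju_j=0$ holds exactly when $n_j$ is an affine
function of $a_j$. If the $n_j$ are not all equal, they are distinct.
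Then $\sum|n_j|\le4$ would make them consecutive integers, again
contrary to asymmetry. So the only nontrivial relations with
$\sum|n_j|\le4$ are $\pm(u_0+u_1+u_2+u_3)=0$. It follows that the
eight vectors $\pm u_j$ are distinct and nonzero, and that no three of
them (with repetition allowed) sum to zero. Four of them sum to zero
only if they form two opposite pairs or are, up to a common sign, a
permutation of $u_0,\ldots,u_3$.

Call a quadruple $(\xi_j,\omega_j)_{j=0}^3$ of vectors from
$\{\pm(c_i,u_i)\}$ a \emph{pattern} if it satisfies \eqref{E:res}. Let
$\cK\subset\kappa_0\Z$ be the set of nonzero values of $\kappa$ that
come from patterns, and let
$$
\cB=\{\pm b_j\kappa/\kappa_0:\kappa\in\cK,\ j=0,1,2\}.
$$
A pattern with $\kappa=0$ has $(\xi_j)$ proportional to $c$. By the
previous two paragraphs, it is obtained up to sign from
$(c_j,u_j)_{j=0}^3$ by a permutation that fixes $c$.

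Let $K$ be large, and let $\cV_1,\cV_2$ be disjoint sets, each
consisting of $K$ powers of an integer $B$. We take $B$ large in terms
of the $a_j$, $c$ and $\cB$. Then any linear relation among these
powers, with the bounded integer coefficients that occur below, is
trivial. We refer to this as \emph{lacunarity}. Constants below are
independent of $K$ unless stated otherwise. Let $\gamma_0=-1$ and
$\gamma_1=\gamma_2=\gamma_3=1$, and define the real functions
\begin{align*}
G_1(y,z)&=\sum_{\nu=1}^2\sum_{M\in\cV_\nu}\sum_{j=0}^3\sum_{\pm}
\gamma_j\,e\bigl(\pm(Mc_jy+\nu u_j\cdot z)\bigr),\\
G_2(y)&=-K^{-1/6}\sum_{\nu=1}^2\sum_{\substack{M,M'\in\cV_\nu\\ M>M'}}
\sum_{\xi\in\cB}e\bigl(\xi(M-M')y\bigr).
\end{align*}
For small $\eps>0$, let $F=\frac12(1+\eps^3G_1+\eps^4G_2)$. This
function takes values in $[0,1]$ and has integral $1/2$. We expand
$\Lambda$, writing $S_\nu(\theta)=\sum_{M\in\cV_\nu}e(M\theta)$.

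\smallskip
\emph{Three positions, at least one holding $G_1$.} These terms
vanish. If exactly one position holds $G_1$, then $\sum\omega_j\ne0$.
If two or three do, then the ratios of the $\xi_j$ and lacunarity
force their terms to have the same $M$, and so the same $\nu$. With
three, the last equation of \eqref{E:res} cannot hold. With two, it
forces the two terms to be complex conjugates. Then the remaining
$\xi_j$ is zero, which is impossible.

\smallskip
\emph{Four positions holding $G_1$.} By lacunarity, the first two
equations of \eqref{E:res} hold separately for the positions that
share a value of $M$. So each value that occurs does so at least three
times, and hence only one value $M\in\cV_\nu$ occurs. The
contributions are thus indexed by $\nu$, $M$ and a pattern, and have
the form $\pm e(\kappa Mw+\nu\tau\cdot t)$.

Among the patterns with $\kappa=0$, the identity permutation has
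$\tau=0$ and contributes $-4K$ in total. The other permutation, if it
exists, contributes $-2K(\cos\phi+\cos2\phi)$ for some real $\phi$,
and this is at most $9K/4$. So the sum $\Phi_1$ of all terms of this
kind satisfies
\begin{equation}\label{E:phi1}
\Phi_1(w,t)\le-K+C_3\sum_{\kappa\in\cK}\sum_{\nu=1}^2|S_\nu(\kappa w)|
\end{equation}
for some constant $C_3$.

\smallskip
\emph{Three positions holding $G_2$.} By the ratios of the $\xi_j$ and
lacunarity, all three terms have the same pair $(M,M')$. Let
$N(\kappa)$ count the choices of a three element set $J$ and of
$(\xi_j)\in\cB^J$ with $\sum\xi_j=\sum a_j\xi_j=0$ and
$\sum a_j^2\xi_j=\kappa$. The function $N$ is even, finitely supported
and independent of $K$. By the definition of $\cB$, it is at least $1$
on $\cK$. The sum of these terms is
\begin{equation}\label{E:phi2}
\Phi_2(w)=-\tfrac12K^{-1/2}\sum_\kappa N(\kappa)\sum_{\nu=1}^2
\bigl(|S_\nu(\kappa w)|^2-K\bigr).
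\end{equation}

\smallskip
For every real $x$ we have
$C_3x-\frac12K^{-1/2}x^2\le\frac12C_3^2K^{1/2}$. So \eqref{E:phi1} and
\eqref{E:phi2} give $\Phi_1+\Phi_2\le-K+O(K^{1/2})$, uniformly in $w$
and $t$. Fix $K$ so that this is at most $-1$. The remaining terms
have four positions, at least one of which holds $G_2$, and so they
are $O_K(\eps^{13})$. Thus
$$
16\Lambda=1+\eps^{12}(\Phi_1+\Phi_2)+O_K(\eps^{13})\le1-\eps^{12}/2
$$
for all sufficiently small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
A family that is neither parabolic nor asymmetric linear has large
intersections by \cite[Theorem C]{F}.

For a parabolic family, apply Theorem~\ref{T:quasi}(i) with $\delta$
so small that $\exp(-c\log^2(1/\delta))<\delta^4/2$. For
$\eps=\delta^4/2$, the set \eqref{E:large} contains only zeros of $p$.

For an asymmetric linear family, take $F$ and $\Lambda$ from
Proposition~\ref{P:linear}. Choose $\alpha\in\R$ and $\beta\in\R^2$
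with $1,\alpha,\beta_1,\beta_2$ rationally independent. Let $T$ be the
product of the map
$$
(x,y,z)\mapsto(x+\alpha,\ y+2x+\alpha,\ z+\beta)
$$
of $\T\times\T\times\T^2$ with the Bernoulli shift on $[0,1]^\Z$,
where $[0,1]$ carries Lebesgue measure. This system is totally
ergodic. The set
$$
A=\{(x,y,z,\omega):\omega_0\le F(y,z)\}
$$
has measure $1/2$. If $m=p(n)\neq0$, then the four coordinates
$\omega_{a_jm}$ are independent, and $v=2mx$ is uniformly distributed
in $\T$. By \eqref{E:skew},
$$
I_A(n)=\Lambda(m^2\alpha,m\beta)\le\sup\Lambda<\mu(A)^4.
$$
For small $\eps$, the set \eqref{E:large} again contains only zeros of
$p$, and so is finite.
\end{proof}

\end{document}
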